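\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[a4paper,left=2.5cm,right=2.5cm]{geometry}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{res}{Main result}
\newtheorem*{plan}{Plan}

\newcommand*\diff{\mathop{}\!\mathrm{d}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\spn}{span}

\title{A short proof of the parabolic limit\\ of stochastic transport equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Galeati proved that linear transport equations driven by a suitably rescaled noise converge to a deterministic parabolic equation, provided the latter has at most one weak solution. A shorter proof of this theorem is given, under the original assumptions. By the Hahn--Banach theorem, uniqueness means that an explicit family of observables spans a dense subspace, and on each of these observables the error is the time integral of a small martingale. No compactness, maximal inequality or parabolic estimate is needed. As a by-product, the convergence is shown to be uniform in time, with exponentially small error probabilities.
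\end{abstract}

\section{Introduction}

This note concerns the stochastic transport linear equation
\begin{equation}\label{STLE}\tag{STLE}
\diff u=b\cdot\nabla u\diff t+\circ\diff W\cdot\nabla u
\end{equation}
on the torus $\T^d$, $d\geq2$. The drift $b$ is deterministic and may be very irregular. The noise $W$ is Brownian in time and divergence free in space, and it acts in the Stratonovich sense.

In It\^o form, the noise contributes a Laplacian and a martingale. Galeati \cite{Gal} observed that the first is governed by the $\ell^2$ norm of the Fourier coefficients $\theta_k$ of the noise, while the second, tested against a smooth function, is controlled by their $\ell^\infty$ norm. Spreading the noise over many modes therefore removes the martingale and keeps the Laplacian. His theorem, which we reprove, reads informally as follows.

\begin{res}[{\cite[Theorem 3.1]{Gal}}]
Let $\nu>0$ and suppose that the problem
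\begin{equation}\label{PDE}
\partial_tu=\nu\Delta u+b\cdot\nabla u,\qquad u(0)=u_0\in L^2
\end{equation}
has at most one weak solution in $L^\infty(0,T;L^2)$. Take isotropic noises with $\|\theta^N\|_{\ell^\infty}/\|\theta^N\|_{\ell^2}\to0$, rescaled so that the It\^o--Stratonovich corrector is $\nu\Delta$. Then any energy solutions $u^N$ of the corresponding equations \eqref{STLE}, started from $u_0$, converge in probability to the solution of \eqref{PDE}, weakly-$\star$ in $L^\infty(0,T;L^2)$.
\end{res}

We compare our argument with the earlier ones, and indicate what it borrows.

\begin{itemize}
\item[i)] The proof in \cite{Gal} starts from a variance bound for the martingale and proceeds by compactness. Doob's inequality and a diagonal extraction make countably many martingales vanish uniformly in time, almost surely. For each $\omega$, a further subsequence is then extracted by weak-$\star$ compactness. One passes to the limit in the equation, extends the limit identity to all test functions, and finally uses uniqueness to remove the dependence of the subsequence on $\omega$.

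\item[ii)] Flandoli, Galeati and Luo avoid compactness by writing $u^N-u$ as a stochastic convolution, see \cite[Theorem 1.1]{FGL1} and \cite[Theorem 1.7]{FGL2}; Huang \cite{Hua} treats manifolds. These works are the closest to ours in spirit, and they give explicit rates. The linear equations they consider have no drift, however, and the drift terms of the nonlinear models in \cite{FGL2} are handled by heat kernel and stability estimates. Such estimates are not among the hypotheses of the main result, where $b$ is square integrable and uniqueness is a bare assumption.

\item[iii)] We keep Galeati's variance bound and his remark that $\E[u^N]$ solves \eqref{PDE}. The rest is replaced by one observation. \emph{A weak solution of \eqref{PDE} is a continuous linear functional on $L^1(0,T;L^2)$ with prescribed values on a certain explicit set $F$; so uniqueness says that $F$ spans a dense subspace.} It is then enough to test $u^N-u$ against elements of $F$, and for those the variance bound applies directly. There is no limit point to construct or identify, and no mild formulation or dual equation to solve.

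\item[iv)] The link between uniqueness and density of a range is classical. It is a standard way of proving uniqueness for Fokker--Planck equations, see \cite[Theorem 2.1]{BDR} and \cite[Section 2]{ABR}; we use the converse implication. Deducing convergence from a uniform bound and consistency on a dense set is the scheme of the Lax--Richtmyer and Trotter theorems \cite{LR,Tro}. Our contribution is to bring these ideas to the present limit, where to our knowledge they have not been used.
\end{itemize}

\begin{plan}
Section \ref{sec2} recalls the definitions of \cite{Gal}. Section \ref{sec3} contains the theorem and its complete proof. Section \ref{sec4}, which is not needed for the theorem, draws a stronger conclusion from the same argument.
\end{plan}

\section{Preliminaries}\label{sec2}

\subsection{Notations and functional setting}

Fix $T>0$ and $d\geq2$, and let $\T^d=\mathbb{R}^d/(2\pi\Z^d)$. We write $\langle f,g\rangle=(2\pi)^{-d}\int_{\T^d}f\cdot g\diff x$ for scalar or vector valued functions. The real space $L^2=L^2(\T^d)$ has norm $|\cdot|_{L^2}$, and test functions $\varphi\in C^\infty(\T^d)$ are real.

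The Banach space $X=L^1(0,T;L^2)$ is separable. Its dual is $X^*=L^\infty(0,T;L^2)$, with the pairing
\[
(v,f)=\int_0^T\langle v(s),f(s)\rangle\diff s.
\]
We use the Hahn--Banach theorem in the following form \cite[Corollary 1.8]{Bre}: if $0$ is the only element of $X^*$ vanishing on a set $F\subset X$, then $\spn F$ is dense in $X$.

As in \cite{Gal}, random elements of $X^*$ are said to converge to $u$ \emph{in probability} for the weak-$\star$ topology if every subsequence has a further subsequence which converges weakly-$\star$ to $u$ almost surely.

\subsection{The noise}

Let $(\Omega,\mathcal F,\mathcal F_t,\PP)$ be a probability space with a normal filtration. Indices range over $k\in\Z^d\setminus\{0\}$ and $1\leq j\leq d-1$. The space carries complex $\mathcal F_t$-Brownian motions $W_k^{(j)}$ with
\[
W_{-k}^{(j)}=\overline{W_k^{(j)}},\qquad \big[W_k^{(j)},W_l^{(m)}\big]_t=2t\,\mathbf 1_{\{l=-k,\ m=j\}}.
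\]
Choose orthonormal bases $\{a_k^{(j)}\}_j$ of $k^\perp$ with $a_{-k}^{(j)}=a_k^{(j)}$. The vector fields $\sigma_k^{(j)}(x)=a_k^{(j)}e^{ik\cdot x}$ are divergence free, and they are orthonormal in $L^2(\T^d;\mathbb C^d)$ for the normalized Hermitian product. The noise is
\[
W(t,x)=\sum_{k,j}\theta_k\,\sigma_k^{(j)}(x)\,W_k^{(j)}(t),
\]
where the real coefficients $\theta_k$, not all zero, satisfy
\begin{gather}
\theta_{-k}=\theta_k,\qquad \sum_k\theta_k^2<\infty,\tag{H1}\label{H1}\\
\theta_{Ok}=\theta_k\quad\text{for every linear isometry $O$ of $\mathbb R^d$ preserving $\Z^d$}.\tag{H2}\label{H2}
\end{gather}

\subsection{It\^o form and notions of solution}

The standing assumptions on the drift are
\begin{gather}
b\in L^2(0,T;L^2(\T^d;\mathbb R^d)),\qquad \dv b\in L^2(0,T;L^2),\tag{A1}\label{A1}\\
\dv b\in L^1(0,T;L^\infty).\tag{A2}\label{A2}
\end{gather}
Formally, the It\^o--Stratonovich corrector in \eqref{STLE} is $\mathrm{Tr}(QD^2u)$, where $Q=\sum_k\theta_k^2(I-k\otimes k/|k|^2)$. By \eqref{H2}, $Q$ commutes with all signed permutation matrices. Hence $Q=cI$, and taking traces gives
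\[
c=\frac{d-1}{d}\sum_k\theta_k^2.
\]
Solutions are defined in \cite{Gal} through the resulting It\^o equation.

\begin{definition}\label{def-energy}
An \textbf{energy solution} of \eqref{STLE} with deterministic datum $u_0\in L^2$ is a progressively measurable $L^2$-valued process $u$, with weakly continuous paths, which has the following two properties. For every $\varphi\in C^\infty(\T^d)$, almost surely for all $t\in[0,T]$,
\begin{equation}\label{ito}
\begin{split}
\langle u(t),\varphi\rangle=\langle u_0,\varphi\rangle&+\int_0^t\langle u(s),c\Delta\varphi-\dv(b(s)\varphi)\rangle\diff s\\
&-\sum_{k,j}\theta_k\int_0^t\langle u(s)\nabla\varphi,\sigma_k^{(j)}\rangle\diff W_k^{(j)}(s).
\end{split}
\end{equation}
Moreover, almost surely for all $t\in[0,T]$,
\begin{equation}\label{energy}
|u(t)|_{L^2}\leq|u_0|_{L^2}\exp\Big(\frac12\int_0^t\|\dv b(s)\|_\infty\diff s\Big).
\end{equation}
\end{definition}

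The series in \eqref{ito} is understood in mean square. It is real, since the terms $k$ and $-k$ are conjugate.

For the limit equation, fix $\nu>0$ and put
\[
A_s\varphi=\nu\Delta\varphi-\dv(b(s)\varphi).
\]
By \eqref{A1}, the function $s\mapsto A_s\varphi$ belongs to $X$ for every $\varphi\in C^\infty(\T^d)$.

\begin{definition}\label{def-weak}
A function $v\in X^*$ is a \textbf{weak solution} of \eqref{PDE} if, for every $\varphi\in C^\infty(\T^d)$ and almost every $t\in[0,T]$,
\begin{equation}\label{weak}
\langle v(t),\varphi\rangle-\int_0^t\langle v(s),A_s\varphi\rangle\diff s=\langle u_0,\varphi\rangle.
\end{equation}
\end{definition}

\begin{remark}\label{version}
Asking for weak continuity and for \eqref{weak} at every $t$ gives the same class, so the meaning of uniqueness does not depend on this convention. Indeed, $\ell_t(\varphi)=\langle u_0,\varphi\rangle+\int_0^t\langle v(s),A_s\varphi\rangle\diff s$ is linear in $\varphi$ and continuous in $t$. The bound $|\ell_t(\varphi)|\leq\|v\|_{X^*}|\varphi|_{L^2}$ thus extends from almost every $t$ to every $t$. It follows that $\ell_t=\langle\tilde v(t),\cdot\rangle$ for a weakly continuous $\tilde v$ with $|\tilde v(t)|_{L^2}\leq\|v\|_{X^*}$. Comparing Fourier coefficients gives $\tilde v=v$ almost everywhere.
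\end{remark}

\section{Rigorous statement and proof of the main result}\label{sec3}

The probability space, the Brownian motions and the drift are fixed; only the coefficients of the noise depend on $N$.

\begin{theorem}\label{main}
For $N\geq1$, let $W^N$ be the noise with coefficients $\{\theta_k^N\}_k$ satisfying \eqref{H1} and \eqref{H2}, and suppose that
\begin{equation}\label{H3}\tag{H3}
\lim_{N\to\infty}\frac{\sup_k(\theta_k^N)^2}{\sum_k(\theta_k^N)^2}=0.
\end{equation}
Let $\nu>0$ and $u_0\in L^2$. Assume \eqref{A1}, \eqref{A2} and
\begin{itemize}
\item[(A3)] problem \eqref{PDE} has at most one weak solution in $L^\infty(0,T;L^2)$.
\end{itemize}
Set $\varepsilon^N=\nu\frac{d}{d-1}\big(\sum_k(\theta_k^N)^2\big)^{-1}$, and let $u^N$ be any energy solution of
\[
\diff u^N=b\cdot\nabla u^N\diff t+\sqrt{\varepsilon^N}\circ\diff W^N\cdot\nabla u^N,\qquad u^N(0)=u_0.
\]
Then \eqref{PDE} has exactly one weak solution $u$, and $u^N\to u$ in probability for the weak-$\star$ topology of $L^\infty(0,T;L^2)$.
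\end{theorem}

\begin{proof}
By \eqref{energy}, there is a constant $K$, independent of $N$, with $\sup_t|u^N(t)|_{L^2}\leq K$ almost surely. By \eqref{H3}, $\delta_N:=2\varepsilon^N\sup_k(\theta_k^N)^2\to0$.

\smallskip
\emph{Step 1: the observables.} The coefficients $\sqrt{\varepsilon^N}\theta_k^N$ give $c=\nu$, so \eqref{ito} reads
\begin{equation}\label{eqN}
\langle u^N(t),\varphi\rangle-\int_0^t\langle u^N(s),A_s\varphi\rangle\diff s=\langle u_0,\varphi\rangle+M^N_\varphi(t),
\end{equation}
where $M^N_\varphi$ is a continuous martingale starting from $0$. By Bessel's inequality, its quadratic variation satisfies
\begin{equation}\label{bessel}
[M_\varphi^N]_T=2\varepsilon^N\sum_{k,j}(\theta_k^N)^2\int_0^T\big|\langle u^N(s)\nabla\varphi,\sigma_k^{(j)}\rangle\big|^2\diff s\leq\delta_N\,TK^2\|\nabla\varphi\|_\infty^2.
\end{equation}
Let $F\subset X$ be the set of functions
\[
f_{t,\varphi}(s)=\mathbf 1_{[0,t]}(s)\big(\varphi-(t-s)A_s\varphi\big),\qquad t\in[0,T],\quad\varphi\in C^\infty(\T^d).
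\]
Integrating \eqref{eqN} over $[0,t]$ and using Fubini's theorem, we get
\begin{equation}\label{key}
(u^N,f_{t,\varphi})=t\langle u_0,\varphi\rangle+\int_0^tM_\varphi^N(r)\diff r.
\end{equation}
Integrate \eqref{weak} in the same way. Since an integrable function is determined almost everywhere by its primitive, $v\in X^*$ is a weak solution of \eqref{PDE} if and only if
\begin{equation}\label{char}
(v,f_{t,\varphi})=t\langle u_0,\varphi\rangle\qquad\text{for all }t,\varphi.
\end{equation}

\emph{Step 2: they span a dense subspace.} The linear functional $f\mapsto\E[(u^1,f)]$ on $X$ has norm at most $K$, so it is an element $u\in X^*$. Taking expectations in \eqref{key} shows that $u$ satisfies \eqref{char}; thus $u$ is the weak solution of \eqref{PDE}. If $v\in X^*$ vanishes on $F$, then $u+v$ satisfies \eqref{char} too, and (A3) forces $v=0$. By the Hahn--Banach theorem, $\spn F$ is dense in $X$. As $X$ is separable, some countable set $D\subset F$ already has dense span.

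\smallskip
\emph{Step 3: conclusion.} Subtract \eqref{char} from \eqref{key}. The Cauchy--Schwarz inequality, the It\^o isometry and \eqref{bessel} give
\begin{equation}\label{var}
\E\big[(u^N-u,f_{t,\varphi})^2\big]=\E\Big[\Big(\int_0^tM_\varphi^N(r)\diff r\Big)^2\Big]\leq\delta_N\,T^3K^2\|\nabla\varphi\|_\infty^2.
\end{equation}
Every subsequence has a further one along which $\sum\delta_N<\infty$. Along it, $\E\sum(u^N-u,f)^2<\infty$ for each $f\in D$. Hence, almost surely, $(u^N-u,f)\to0$ for all $f\in\spn D$. Since $\|u^N-u\|_{X^*}\leq2K$ and $\spn D$ is dense, almost surely the same holds for all $f\in X$.
\end{proof}

\begin{remark}
We record three features of the argument.
\begin{itemize}
\item[i)] The only subsequence is the one required by the definition of convergence in probability. It is chosen from the coefficients of the noise alone, independently of $b$, $u_0$ and the solutions $u^N$.

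\item[ii)] Step 2 loses nothing. If $\spn F$ is dense, then \eqref{char} has at most one solution, so this density is equivalent to (A3). Note also that (A3) is needed only for the value of $\nu$ under consideration.

\item[iii)] Suppose that \eqref{energy} is replaced by $\sup_{N,t}\E|u^N(t)|_{L^2}^2\leq K^2$. Then \eqref{bessel} holds in expectation, so Step 2 and \eqref{var} are unchanged. The linear maps $f\mapsto(u^N-u,f)$ from $X$ to $L^2(\Omega)$ have norm at most $2K$, by Minkowski's inequality, and tend to zero on $F$. Therefore $(u^N,f)\to(u,f)$ in mean square for every $f\in X$. This version does not use \eqref{A2}.
\end{itemize}
\end{remark}

\section{Uniform convergence in time}\label{sec4}

The density of $\spn F$ reduces the error, up to any prescribed accuracy, to finitely many martingales. This strengthens the conclusion with no further assumption on $b$. Exponential decay is expected in this regime, whose large deviations are studied by Galeati and Luo \cite{GL}; the point here is that uniqueness alone implies it. The constants are not explicit, because (A3) is qualitative.

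We write $\|h\|_{H^{-\alpha}}^2=\sum_{k\in\Z^d}(1+|k|^2)^{-\alpha}|h_k|^2$, where $h_k$ are the Fourier coefficients of $h$. We take for $u$ the weakly continuous version from Remark \ref{version}.

\begin{corollary}
In the setting of Theorem \ref{main}, for all $\alpha,\eta>0$ there are $C,\gamma>0$, independent of $N$ and of the choice of $u^N$, such that
\[
\PP\Big(\sup_{t\in[0,T]}\|u^N(t)-u(t)\|_{H^{-\alpha}}>\eta\Big)\leq Ce^{-\gamma/\delta_N}.
\]
In particular, $u^N\to u$ in probability in $C([0,T];H^{-\alpha})$. If $\delta_N\log N\to0$, the whole sequence converges almost surely.
\end{corollary}

\begin{proof}
Let $w=u^N-u$, so that $\sup_t|w(t)|_{L^2}\leq2K$ almost surely; we may take $K>0$. The modes $|k|>L$ contribute at most $2KL^{-\alpha}$ to $\|w(t)\|_{H^{-\alpha}}$, and only finitely many modes remain. It is therefore enough to prove the bound, for every $\eta>0$, with $|\langle w(t),\psi\rangle|$ in place of the norm, where $\psi\in C^\infty(\T^d)$ is fixed.

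By \eqref{weak} and \eqref{eqN},
\[
\langle w(t),\psi\rangle=M_\psi^N(t)+(w,g_t),\qquad g_t(s)=\mathbf 1_{[0,t]}(s)A_s\psi.
\]
The curve $t\mapsto g_t$ is uniformly continuous in $X$. By Step 2, there is a finite set $G\subset\spn F$ such that every $g_t$ lies within distance $\eta/(4K)$ of $G$. The elements of $G$ involve finitely many test functions, and $(w,f_{t,\varphi})=\int_0^tM_\varphi^N(r)\diff r$. Hence there are $\varphi_1=\psi,\varphi_2,\dots,\varphi_n$ and $B>0$, deterministic and independent of $N$ and $u^N$, such that
\[
\sup_t|\langle w(t),\psi\rangle|\leq\frac\eta2+B\max_{i\leq n}\,\sup_t|M^N_{\varphi_i}(t)|\qquad\text{almost surely}.
\]
A continuous real martingale with $M(0)=0$ and $[M]_T\leq V$, for a constant $V>0$, satisfies $\PP(\sup_{t\leq T}|M(t)|\geq a)\leq2e^{-a^2/(2V)}$ for all $a>0$; see \cite[Chapter IV, (3.16)]{RY}. Apply this to each $M^N_{\varphi_i}$, with $a=\eta/(2B)$ and $V$ a constant multiple of $\delta_N$, as \eqref{bessel} allows. Summing over $i$ gives the estimate. The last assertion follows from the Borel--Cantelli lemma.
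\end{proof}

\end{document}
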